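\documentclass{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\cH{\mathcal H}
\def\cD{\mathcal D}
\def\Tm{T_{\max}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[A short proof of well--posedness]
{A short proof of well--posedness for the wave equation with hyperbolic
dynamical boundary conditions, damping and sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Vitillaro's theorem that the problem
$$
\begin{cases}
u_{tt}-\Delta u+P(x,u_t)=f(x,u) &\text{in $(0,\infty)\times\Omega$,}\\
u=0 &\text{on $(0,\infty)\times \Gamma_0$,}\\
u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(x,u_t)=g(x,u)\quad &\text{on $(0,\infty)\times \Gamma_1$}
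\end{cases}$$
is locally well--posed in the energy space. The domain is bounded and $C^1$,
the damping terms are monotone, possibly degenerate and of any polynomial
growth, and the sources are subcritical or critical. One energy identity and
one inequality give uniqueness, continuous dependence and the strong
convergence of the Galerkin approximations. No semigroups, maximal monotone
operators, fixed points or compact embeddings are used. The proof also shows
that the extra assumption on the damping, previously made to get
well--posedness in stronger norms, can be dropped.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the initial--and--boundary value problem
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u+P(x,u_t)=f(x,u) &\text{in $(0,\infty)\times\Omega$,}\\
u=0 &\text{on $(0,\infty)\times \Gamma_0$,}\\
u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(x,u_t)=g(x,u)\quad &\text{on $(0,\infty)\times \Gamma_1$,}\\
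u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is open and bounded, and its boundary
$\Gamma$ is of class $C^1$, with outer normal $\nu$ and Laplace--Beltrami
operator $\Delta_\Gamma$. The set $\Gamma_0\subset\Gamma$ is closed and
$\Gamma_1=\Gamma\setminus\Gamma_0$. The functions $P,Q$ are dampings and $f,g$
are sources or sinks. For $N=2$ one may think of a membrane whose free edge has
its own mass and tension; see \cite{Go,V1}.

After a first study of strong solutions in \cite{V0}, Vitillaro \cite{V1}
proved that \eqref{P} is locally well--posed in the energy space. That theorem
underlies the regularity, blow--up and global existence results of \cite{V1},
and the treatment of supercritical sources in \cite{V2}.

There are two standard routes to theorems of this kind. The first, taken in
\cite{V1}, shows that the damped equation is governed by a maximal monotone
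operator. It then applies nonlinear semigroup theory and the perturbation
theorem of Chueshov, Eller and Lasiecka \cite{CEL}, and finally identifies
semigroup solutions with weak ones by Minty's monotonicity argument. The second
solves the equation with a prescribed right--hand side by the Galerkin and
monotonicity methods of Lions and Strauss \cite{LS}, and then restores the
source by a contraction argument, as Georgiev and Todorova \cite{GT} do. It is
mentioned as a possibility in \cite{V1}, and it is applied to another dynamical
boundary condition in \cite{GS}. For recent uses of maximal monotonicity and of
contraction, under classical boundary conditions, see \cite[Appendix~A]{Li} and
\cite[Section~3.3]{Ka} respectively.

Our aim is to prove the full theorem by a shorter argument, which handles
damping and source together in a single passage to the limit. In this section
we state the results for
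\begin{equation}\label{model}
P=\alpha(x)P_0(u_t),\quad Q=\beta(x)Q_0(u_t),\quad f=f_0(u),\quad g=g_0(u),
\end{equation}
where $0\le\alpha\in L^\infty(\Omega)$, $0\le\beta\in L^\infty(\Gamma_1)$, and:
\begin{enumerate}
\item[(I)] $P_0,Q_0$ are continuous, nondecreasing and vanish at $0$. For some
$m,\mu>1$ the quotients $|P_0(s)|/|s|^{m-1}$ and $|Q_0(s)|/|s|^{\mu-1}$ have
positive lower limits as $s\to0$ and as $|s|\to\infty$, and finite upper limits
as $|s|\to\infty$.
\item[(II)] $f_0,g_0$ are locally Lipschitz, with $f_0'(s)=O(|s|^{p-2})$ and
$g_0'(s)=O(|s|^{q-2})$ as $|s|\to\infty$, for real exponents
\begin{equation}\label{pq}
2\le p\le 1+r_\Omega/2,\qquad 2\le q\le 1+r_\Gamma/2.
\end{equation}
\end{enumerate}
The Sobolev exponents $r_\Omega=2N/(N-2)$ and $r_\Gamma=2(N-1)/(N-3)$ are read
as $\infty$ when $N=2$ and when $N\le3$, respectively. The energy space is
$\cH=H^1\times H^0$, where
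$$H^0=L^2(\Omega)\times L^2(\Gamma_1),\qquad
H^1=\{u\in H^1(\Omega): u_{|\Gamma}\in H^1(\Gamma),\ u_{|\Gamma}=0\text{ a.e. on }\Gamma_0\}.$$
The space $H^1$ carries the norm of $H^1(\Omega)\times H^1(\Gamma)$ and is
embedded in $H^0$ by $u\mapsto(u,u_{|\Gamma_1})$. We write
$u'=(u_t,(u_{|\Gamma_1})_t)$ for the time derivative in $H^0$.

\begin{thm}[\bf Well--posedness in the energy space]\label{thm1}
Assume \eqref{model} and {\rm (I--II)}, and let $U_0=(u_0,u_1)\in\cH$.
\begin{enumerate}
\item[(i)] Problem \eqref{P} has exactly one maximal weak solution $u$, in the
sense of Definition~\ref{def}. Its domain is an interval $[0,\Tm)$, $\Tm>0$.
\item[(ii)] $U=(u,u')$ belongs to $C([0,\Tm);\cH)$ and, for $0\le s\le t<\Tm$,
\begin{multline*}
\frac12\Big[\|u'\|_{H^0}^2+\int_\Omega|\nabla u|^2+\int_{\Gamma_1}|\nabla_\Gamma u|^2\Big]_s^t\\
=\int_s^t\!\!\int_\Omega\big(f_0(u)-\alpha P_0(u')\big)u'
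+\int_s^t\!\!\int_{\Gamma_1}\big(g_0(u)-\beta Q_0(u')\big)u'.
\end{multline*}
\item[(iii)] If $\Tm<\infty$, then $\|U(t)\|_\cH\to\infty$ as $t\to\Tm^-$.
\item[(iv)] Let $U^n=(u^n,(u^n)')$ and $\Tm^n$ correspond to data
$U_0^n=(u_0^n,u_1^n)\to U_0$ in $\cH$. Then $\Tm\le\liminf_n\Tm^n$, and
$U^n\to U$ in $C([0,T];\cH)$ for all $T<\Tm$.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.1]{V1}. Next let $H^{1,\rho,\theta}_{\alpha,\beta}$ be
the space of those $u\in H^1$ for which the norm
$\|u\|_{H^1}+\|\alpha^{1/\rho}u\|_{L^\rho(\Omega)}+\|\beta^{1/\theta}u\|_{L^\theta(\Gamma_1)}$
is finite.

\begin{thm}[\bf Well--posedness in stronger norms]\label{thm2}
In the setting of Theorem~\ref{thm1}, let $\rho,\theta$ be real numbers with
$2\le\rho\le\max\{r_\Omega,m\}$ and $2\le\theta\le\max\{r_\Gamma,\mu\}$, and let
$u_0\in H^{1,\rho,\theta}_{\alpha,\beta}$. Then
$u\in C([0,\Tm);H^{1,\rho,\theta}_{\alpha,\beta})$. If in {\rm (iv)} also
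$u_0^n\to u_0$ in $H^{1,\rho,\theta}_{\alpha,\beta}$, then $u^n\to u$ in
$C([0,T];H^{1,\rho,\theta}_{\alpha,\beta})$ for all $T<\Tm$.
\end{thm}

\begin{rem}
In \cite[Theorem~1.2]{V1} this is proved under a further lower bound on $P_0'$
and $Q_0'$ at infinity, called (III) there, or (PQ4) in its general form. We
need neither that bound nor the standing assumption of \cite{V1} that
$\overline{\Gamma_0}\cap\overline{\Gamma_1}$ is a null set. The exponents
$\rho,\theta$ are finite in every dimension, as in \cite[Remark~3.6]{V1} and
\cite[Section~1.4]{V2}.
\end{rem}

The idea of the proof is to use the uniqueness argument for existence as well.
Source minus damping satisfies a one--sided Lipschitz inequality,
\eqref{onesided} below, which together with the energy identity gives
uniqueness. Now the weak limit of the Galerkin approximations solves a
\emph{linear} equation, so it satisfies an energy identity before its
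right--hand side has been identified. Subtracting this identity from the one
for the approximations and applying \eqref{onesided} shows that the convergence
is strong. This identifies all nonlinear terms at once.

Two further choices remove most of the functional--analytic preparation. We
treat $\Omega\cup\Gamma_1$ as one measure space, and we approximate $u-u_0$
rather than $u$. As a result the only density property needed is that of smooth
functions in an $L^2$ space. Besides Sobolev's inequality and basic integration
theory and functional analysis, we use just Peano's theorem and Gronwall's
lemma.

The individual tools are classical, and our contribution is the way they are
combined. Lemma~\ref{energy} is essentially a case of a theorem of Strauss
\cite[Theorems~4.1--4.2]{St}, which is quoted in \cite{V1}; we prove it by the
usual regularization in time. Absorbing a Lipschitz term in a time--weighted
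energy identity is familiar from stochastic evolution equations
\cite{KR,ES2}. Energy identities have long been used to improve weak
convergence of approximations to strong convergence; for strong convergence in
second order equations, under additional monotonicity assumptions, see
\cite{ES1}. The use of Fatou's lemma that removes (III) is Novinger's proof
\cite{No} of the Riesz--Scheff\'e theorem.

Section~\ref{s2} sets up the spaces and proves the energy identity.
Section~\ref{s3} states the theorem for general nonlinearities, and
Section~\ref{s4} proves it. Section~\ref{s5}, which is not needed for
Theorems~\ref{thm1}--\ref{thm2}, recovers the strong solutions that semigroup
theory provides in \cite{V1}.

\section{\bf Background and preliminary results}\label{s2}

\subsection{Notation}
Let $M=\Omega\cup\Gamma_1$, with Lebesgue measure on $\Omega$ and surface
measure on $\Gamma_1$. Thus $\int_M=\int_\Omega+\int_{\Gamma_1}$ and
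$H^0=L^2(M)$. The gradient of a Sobolev function vanishes a.e. on its zero set,
so the scalar product of $H^1$ is
$$(u,w)_{H^1}=\int_\Omega\nabla u\cdot\nabla w
+\int_{\Gamma_1}\nabla_\Gamma u\cdot\nabla_\Gamma w+\int_M uw .$$
Elements of $\cH$ are written $U=(u,v)$, with
$\|U\|^2=\|u\|_{H^1}^2+\|v\|_{H^0}^2$.

Fix $m,\mu>1$ and bounded measurable $\alpha,\beta\ge0$. Define $a,r,\omega$ on $M$ by
$$(a,r)=(\alpha,m)\ \text{ in }\Omega,\qquad (a,r)=(\beta,\mu)\ \text{ on }\Gamma_1,
\qquad \omega=a^{1/r}.$$
We put $L^r(M)=L^m(\Omega)\times L^\mu(\Gamma_1)$. The same convention applies
to the conjugate exponent $r'$ and to the cylinder $M_T=(0,T)\times M$, where
$0<T<\infty$.

\subsection{Functional setting}
Test functions and velocities will lie in
$$X=\{w\in H^1:\omega w\in L^r(M)\},\qquad
Z_T=\{z\in L^2(M_T):\omega z\in L^r(M_T)\}.$$
With their graph norms these are closed subspaces of $H^1\times L^r(M)$ and
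$L^2(M_T)\times L^r(M_T)$, so they are separable and reflexive. By the
Hahn--Banach theorem, $Z_T'$ consists of the functions
\begin{equation}\label{dual}
h=h_1+\omega h_2,\qquad h_1\in L^2(M_T),\quad h_2\in L^{r'}(M_T),
\end{equation}
acting by $\langle h,z\rangle=\int_{M_T}hz$. Since $L^\infty(M_T)\subset Z_T$,
the functional determines $h$, and weak convergence in $Z_T'$ implies weak
convergence in $L^1(M_T)$.

\begin{lem}\label{dense}
$X\cap L^\infty(M)$ is dense in $H^0$.
\end{lem}
\begin{proof}
The measure of $M$ is a finite Borel measure on the open set
$\R^N\setminus\Gamma_0$. Hence the restrictions of functions in
$C_c^\infty(\R^N\setminus\Gamma_0)$ are dense in $L^2(M)$. They belong to
$X\cap L^\infty(M)$.
\end{proof}

\subsection{The linear problem}
We consider the system
\begin{equation}\label{lin}
u'=v,\qquad \frac d{dt}(v,w)_{H^0}+(u,w)_{H^1}=\int_M hw\quad\text{for all }w\in X,
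\end{equation}
with derivatives taken as distributions on $(0,T)$. It is the weak form of
$u_{tt}-\Delta u+u=h$ in $\Omega$ and
$u_{tt}+\partial_\nu u-\Delta_\Gamma u+u=h$ on $\Gamma_1$.

\begin{lem}\label{energy}
Let $U=(u,v)\in L^2(0,T;\cH)$ satisfy \eqref{lin}, with $v\in Z_T$ and
$h\in Z_T'$. Then $U$ has a representative in $C([0,T];\cH)$, and
\begin{equation}\label{en}
\tfrac12\|U(t)\|^2=\tfrac12\|U(0)\|^2+\int_0^t\!\!\int_M hv,\qquad 0\le t\le T.
\end{equation}
Moreover, for all $\phi\in C_c((0,T);H^1)\cap C^1_c((0,T);H^0)\cap Z_T$,
\begin{equation}\label{dist}
\int_0^T\big[-(v,\phi')_{H^0}+(u,\phi)_{H^1}\big]=\langle h,\phi\rangle .
\end{equation}
\end{lem}
\begin{proof}
Fix $S\in(0,T)$ and $\eta\in C_c^\infty(0,1)$ with integral $1$. For
$0<\eps<T-S$ and $t\in[0,S]$ write
$z_\eps(t)=\int_0^1\eta(s)z(t+\eps s)\,ds$. Then
$U_\eps\in C^\infty([0,S];\cH)$. We have $v_\eps(t)=u_\eps'(t)\in H^1$ and
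$\omega v_\eps(t)=(\omega v)_\eps(t)\in L^r(M)$, so $v_\eps(t)\in X$. By
\eqref{lin}, at every $t\in[0,S]$,
\begin{equation}\label{moll}
(v_\eps',w)_{H^0}+(u_\eps,w)_{H^1}=\int_M h_\eps w\qquad\text{for all }w\in X.
\end{equation}
Subtract the equations for $\eps$ and $\delta$ and take
$w=v_\eps(t)-v_\delta(t)$. The function $e=\|U_\eps-U_\delta\|^2$ then satisfies
$$e'=2\int_M(h_\eps-h_\delta)(v_\eps-v_\delta).$$
Split $h$ as in \eqref{dual}. The mollifications of $U$, $\omega v$, $h_1$ and
$h_2$ converge in their respective Lebesgue spaces over $(0,S)$. By H\"older's
inequality, both $e$ and $e'$ tend to $0$ in $L^1(0,S)$ as $\eps,\delta\to0$.
Hence $e\to0$ uniformly, that is, $U_\eps$ converges in $C([0,S];\cH)$.

Take $w=v_\eps(t)$ in \eqref{moll}, integrate and let $\eps\to0$. This gives
\eqref{en} for $t\le S$. So $U$ is continuous and satisfies \eqref{en} on
$[0,T)$. The hypotheses are invariant under
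$(u,v,h)(t)\mapsto(u,-v,h)(T-t)$, so $U$ is continuous up to $T$ as well, and
\eqref{en} extends to $t=T$.

For \eqref{dist} choose $S$ with $\operatorname{supp}\phi\subset(0,S)$. For
a.e. $t$ we may take $w=\phi(t)$ in \eqref{moll}. Integrate by parts in time
and let $\eps\to0$.
\end{proof}

\section{\bf Well--posedness: statements}\label{s3}

Define $b$ on $M\times\R$ by $b=P$ over $\Omega$ and $b=Q$ over $\Gamma_1$. We
replace the pair of sources $(f(\cdot,u),g(\cdot,u))$ in \eqref{P} by an
operator $F(u)$, and assume the following.
\begin{enumerate}
\item[(PQ)] $b(x,s)$ is measurable in $x$, and for a.e. $x$ it is continuous
and nondecreasing in $s$. There are $c_0,c_1>0$ such that, for a.e. $x$ and all $s$,
$$b(x,s)s\ge c_0\,a(x)|s|^{r(x)},\qquad |b(x,s)|\le c_1\,a(x)\big(1+|s|^{r(x)-1}\big).$$
\item[(F)] $F:H^1\to H^0$ is Lipschitz on bounded sets.
\end{enumerate}

\begin{rem}\label{hyp}
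Assumption (PQ) is (PQ1--3) of \cite{V1}. It follows from (I), because the
quotients in (I) are continuous and, by monotonicity, positive for $s\ne0$.

Next let $f$ be a Carath\'eodory function with $f(\cdot,0)$ bounded and
$$|f(x,s)-f(x,\tilde s)|\le C(1+|s|+|\tilde s|)^{p-2}|s-\tilde s|,$$
and let $g$ satisfy the same conditions with $q$ in place of $p$. These are
(FG1--2) of \cite{V1}, and they follow from (II). H\"older's inequality gives
$$\|f(\cdot,u)-f(\cdot,\tilde u)\|_{L^2}\le
C\big\|1+|u|+|\tilde u|\big\|_{L^{2(p-1)}}^{p-2}\|u-\tilde u\|_{L^{2(p-1)}},$$
and likewise for $g$. Under \eqref{pq} we have $2(p-1)\le r_\Omega$ and
$2(q-1)\le r_\Gamma$. So (F) holds by Sobolev's inequality in $\Omega$ and on
$\Gamma$.
\end{rem}

We collect the lower order terms in
$$G(U)=F(u)+u-b(\cdot,v),\qquad U=(u,v).$$
The term $u$ compensates for the one in $(\cdot,\cdot)_{H^1}$. Let $L_R>0$ bound
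both the norm and the Lipschitz constant of $u\mapsto F(u)+u\in H^0$ on
$\{\|u\|_{H^1}\le R\}$. We need two estimates on $G$. First, (PQ) gives
$|b(\cdot,v)|\le c_1\omega\,(\omega^{r-1}+|\omega v|^{r-1})$, so by \eqref{dual}
\begin{equation}\label{bounded}
G\text{ maps bounded sets of }L^\infty(0,T;H^1)\times Z_T\text{ to bounded sets of }Z_T'.
\end{equation}
Second, since $b$ is nondecreasing,
\begin{equation}\label{onesided}
\int_M\big(G(U)-G(\tilde U)\big)(v-\tilde v)
\le L_R\|u-\tilde u\|_{H^1}\|v-\tilde v\|_{H^0}\le\frac{L_R}2\|U-\tilde U\|^2
\end{equation}
whenever $\|U\|,\|\tilde U\|\le R$ and $\omega v,\omega\tilde v\in L^r(M)$.

\begin{definition}\label{def}
A function $u$ is a \emph{weak solution} in $[0,T]$ if
$U=(u,v)=(u,u')\in L^\infty(0,T;\cH)$, $v\in Z_T$, and \eqref{dist} holds with
$h=G(U)$ for all $\phi$ as in Lemma~\ref{energy}. It solves \eqref{P} if also
$U(0)=(u_0,u_1)$. A weak solution in $[0,T)$ is one in every $[0,S]$, $S<T$. It
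is \emph{maximal} if it cannot be extended.
\end{definition}

Taking $\phi=\psi(t)w$ in \eqref{dist} gives \eqref{lin}. By \eqref{bounded}
and Lemma~\ref{energy}, the two formulations are therefore equivalent, and $U$
is continuous, which gives a meaning to $U(0)$. We also refer to $U$ as the
solution.

\begin{rem}
This is the notion of \cite[Definitions~3.1--3.2]{V1}. The space $Z(0,T)$ used
there is built with the exponents $\max\{2,m\}$ and $\max\{2,\mu\}$. It has the
same intersection with $L^\infty(0,T;H^0)$ as $Z_T$, with equivalent norms,
because for exponents at most $2$ the weighted norms are controlled by that of
$L^\infty(0,T;H^0)$.
\end{rem}

\begin{thm}\label{main}
Assume {\rm (PQ)} and {\rm (F)}, and let $U_0\in\cH$. Then conclusions
{\rm (i)--(iv)} of Theorem~\ref{thm1} hold, with the energy identity
\begin{equation}\label{enF}
\tfrac12\|U\|^2\Big|_s^t+\int_s^t\!\!\int_M b(\cdot,v)v=\int_s^t(F(u)+u,v)_{H^0}.
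\end{equation}
Moreover:
\begin{enumerate}
\item[(v)] in {\rm (iv)} we also have $(u^n)'\to u'$ in $Z_T$, and the
conclusions of Theorem~\ref{thm2} hold;
\item[(vi)] $\Tm=\infty$ if $F$ is globally Lipschitz.
\end{enumerate}
\end{thm}

Theorem~\ref{main} contains the general form \cite[Theorem~3.1]{V1} of
Vitillaro's result. Together with Theorem~\ref{strong} it also contains the
abstract form \cite[Theorem~3.2]{V1}.

\section{\bf Well--posedness: proofs}\label{s4}

From now on (PQ) and (F) are assumed.

\begin{lem}\label{stab}
If $U,\tilde U$ are weak solutions with $\|U\|,\|\tilde U\|\le R$ in $[0,T]$, then
$$\|U(t)-\tilde U(t)\|\le e^{L_Rt/2}\|U(0)-\tilde U(0)\|,\qquad 0\le t\le T.$$
\end{lem}
\begin{proof}
Apply \eqref{en} to $U-\tilde U$, then \eqref{onesided} and Gronwall's lemma.
\end{proof}

\begin{lem}\label{exist}
Let $R>0$ and $\|U_0\|\le R$. Then there is a weak solution with $U(0)=U_0$ in
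$[0,T]$, where $T=1/(2L_{R+1})$.
\end{lem}
\begin{proof}
{\bf Step 1: approximation.} Choose finite dimensional subspaces
$X_1\subset X_2\subset\cdots$ of $X$ with dense union, and let $\Pi_n$ be the
orthogonal projection of $H^0$ onto $X_n$. We seek $U^n=(u^n,v^n)$, with values
in $(u_0+X_n)\times X_n$, such that $U^n(0)=(u_0,\Pi_nu_1)$ and
\begin{equation}\label{gal}
(u^n)'=v^n,\qquad \frac d{dt}(v^n,w)_{H^0}+(u^n,w)_{H^1}=\int_MG(U^n)w\quad\text{for all }w\in X_n.
\end{equation}
This is an autonomous system of ordinary differential equations. Its vector
field is continuous, by (F), (PQ) and dominated convergence. By Peano's theorem
it has a $C^1$ solution which either exists for all $t\ge0$ or is unbounded.
Taking $w=v^n(t)$ and using $\|U^n(0)\|\le\|U_0\|$, we get
\begin{equation}\label{enn}
\tfrac12\|U^n(t)\|^2\le\tfrac12\|U_0\|^2+\int_0^t\!\!\int_MG(U^n)v^n .
\end{equation}
As long as $t\le T$ and $\|U^n\|\le R+1$ in $[0,t]$, this implies
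$$\|U^n(t)\|^2+2c_0\int_0^t\!\!\int_Ma|v^n|^r\le R^2+2TL_{R+1}(R+1)<(R+1)^2 .$$
So $U^n$ exists in $[0,T]$, $\|U^n\|\le R+1$ there, and $v^n$ is bounded in $Z_T$.

\smallskip\noindent
{\bf Step 2: the weak limit.} By \eqref{bounded}, along a subsequence,
\begin{equation}\label{weak}
U^n\rightharpoonup U\text{ in }L^2(0,T;\cH),\qquad
v^n\rightharpoonup v\text{ in }Z_T,\qquad
G(U^n)\rightharpoonup h\text{ in }Z_T'.
\end{equation}
Here $U=(u,v)$ satisfies $\|U\|\le R+1$ a.e., so $G(U)\in Z_T'$. Integrate
\eqref{gal} over $(0,t)$ and pass to the weak limit. For a.e. $t$ we obtain
$$u(t)=u_0+\int_0^tv,\qquad
(v(t),w)_{H^0}=(u_1,w)_{H^0}+\int_0^t\Big[\int_Mhw-(u,w)_{H^1}\Big],$$
first for $w\in\bigcup_nX_n$ and then for $w\in X$. Thus \eqref{lin} holds. By
Lemma~\ref{energy} $U$ is continuous, by Lemma~\ref{dense} $U(0)=U_0$, and
\begin{equation}\label{enlim}
\tfrac12\|U(t)\|^2=\tfrac12\|U_0\|^2+\int_0^t\!\!\int_Mhv .
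\end{equation}
It remains to show that $h=G(U)$.

\smallskip\noindent
{\bf Step 3: strong convergence.} Subtract \eqref{enlim} from \eqref{enn} and
integrate over $(0,T)$. With $\tau(t)=T-t$, the result is
\begin{align*}
\frac12\int_0^T\big(\|U^n\|^2-\|U\|^2\big)
&\le\langle G(U^n),\tau v^n\rangle-\langle h,\tau v\rangle\\
&=\langle G(U^n)-G(U),\tau(v^n-v)\rangle\\
&\qquad+\langle G(U),\tau(v^n-v)\rangle+\langle G(U^n)-h,\tau v\rangle .
\end{align*}
By \eqref{weak} the last two terms tend to $0$, and the left--hand side equals
$\frac12\int_0^T\|U^n-U\|^2+o(1)$. We estimate the remaining term by
\eqref{onesided}. Since $0\le\tau L_{R+1}\le\frac12$,
$$\frac12\int_0^T\|U^n-U\|^2\le\frac14\int_0^T\|U^n-U\|^2+o(1).$$
Hence $U^n\to U$ in $L^2(0,T;\cH)$. In particular $v^n\to v$ and
$F(u^n)+u^n\to F(u)+u$ in $L^2(M_T)$. Along a subsequence, therefore,
$G(U^n)\to G(U)$ a.e. in $M_T$. A weak limit in $L^1(M_T)$ agrees with the a.e.
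limit, so $h=G(U)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
(i)--(iii). By Lemmas~\ref{stab} and \ref{exist}, solutions with datum $U_0$
exist and any two agree on their common interval. Solutions can be translated
in time. Two solutions on adjacent intervals which agree at the common endpoint
form a solution, since $u$ and $(v,w)_{H^0}$ in \eqref{lin} are absolutely
continuous on each interval. So the union of all solutions with datum $U_0$ is
the unique maximal one, and its domain has the form $[0,\Tm)$. Continuity and
\eqref{enF} come from Lemma~\ref{energy}. If $\|U(t)\|\le R$, then
Lemma~\ref{exist} applied at time $t$ gives $\Tm-t\ge1/(2L_{R+1})$. As $R$ is
arbitrary, (iii) follows.

(iv). Fix $T<\Tm$ and put $R=1+\max_{[0,T]}\|U\|$. Let $n$ be so large that
$e^{L_RT/2}\|U_0^n-U_0\|\le\frac12$. As long as $t\le T$ and $\|U^n\|\le R$ in
$[0,t]$, Lemma~\ref{stab} gives $\|U^n(t)\|\le R-\frac12$. By continuity,
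$\|U^n\|\le R$ throughout $[0,T]\cap[0,\Tm^n)$. So $\Tm^n>T$ by (iii), and
$U^n\to U$ in $C([0,T];\cH)$ by Lemma~\ref{stab}.

(v). Put $v^n=(u^n)'$, $D^n=b(\cdot,v^n)v^n$ and $D=b(\cdot,v)v$. By
\eqref{enF} and (iv), $\int_{M_T}D^n\to\int_{M_T}D$. By (PQ) there is a
constant $C$ with
$$C(D^n+D)-a|v^n-v|^r\ge0 .$$
Every subsequence has a further one along which $v^n\to v$ a.e. Along it, these
functions tend to $2CD$ a.e., and Fatou's lemma gives
$\limsup_n\int_{M_T}a|v^n-v|^r\le0$. Hence $v^n\to v$ in $Z_T$.

Since $\omega(u(t)-u_0)=\int_0^t\omega v$, it follows that
$u-u_0\in C([0,T];X)$ and that $u^n-u_0^n\to u-u_0$ in this space. The
conclusions of Theorem~\ref{thm2} now follow from the embedding
$X\hookrightarrow H^{1,\rho,\theta}_{\alpha,\beta}$. This embedding holds in
$\Omega$ by Sobolev's inequality if $\rho\le r_\Omega$, and by H\"older's
inequality for the measure $\alpha\,dx$ if $\rho\le m$. The same applies on
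$\Gamma_1$.

(vi). In this case \eqref{enF} gives
$\|U(t)\|^2\le\|U_0\|^2+C\int_0^t(1+\|U\|^2)$. Use Gronwall's lemma and (iii).
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm1} and \ref{thm2}]
Theorem~\ref{main} applies by Remark~\ref{hyp}. The identity in
Theorem~\ref{thm1}(ii) is \eqref{enF} minus
$\frac12\|u\|_{H^0}^2\big|_s^t=\int_s^t(u,v)_{H^0}$.
\end{proof}

\section{\bf Regularity in time}\label{s5}

The semigroup method also produces strong solutions, on which the regularity
theory of \cite{V1} is built. They follow from the same two tools,
\eqref{en} and \eqref{onesided}.

Let $\cD$ be the set of $U=(u,v)\in H^1\times X$ for which some $k\in H^0$ satisfies
\begin{equation}\label{dom}
(k,w)_{H^0}+(u,w)_{H^1}=\int_MG(U)w\qquad\text{for all }w\in X.
\end{equation}
This is the domain of the generator in \cite{V1}. A \emph{strong solution} is a
Lipschitz map $U=(u,u'):[0,T]\to\cH$, with all its values in $\cD$, such that
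\eqref{dom} holds with $k=u''$ at a.e. time. A \emph{generalized solution} is a
limit of strong ones in $C([0,T];\cH)$.

\begin{thm}\label{strong}
A weak solution with $U_0\in\cD$ is strong. Weak and generalized solutions are
the same.
\end{thm}
\begin{proof}
Taking $w=v$ in \eqref{dom} gives
\begin{equation}\label{Xb}
c_0\int_Ma|v|^r\le(F(u)+u-k,v)_{H^0}-(u,v)_{H^1}.
\end{equation}
So a strong solution has $v\in Z_T$, and is therefore weak.

\smallskip\noindent
{\bf Step 1: data in $\cD$.} Let $U$ be a weak solution in $[0,T]$, and let
$U_0\in\cD$ satisfy \eqref{dom} with $k=k_0$. Then $(u-u_0,v)$ solves
\eqref{lin} with $h=G(U)-G(U_0)+k_0\in Z_T'$. From the derivative of its energy
identity subtract its equation with $w=u_1$. By \eqref{onesided} and the
boundedness of $U$,
$$\frac12\frac d{dt}\|U-U_0\|^2=\int_Mh\,(v-u_1)+(u-u_0,u_1)_{H^1}\le C\|U-U_0\|.$$
Thus $\|U(s)-U_0\|\le Cs$. Lemma~\ref{stab}, applied to $U(\cdot+s)$ and $U$,
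shows that $U$ is Lipschitz.

Since $X$ is separable, \eqref{lin} now says that $U(t)\in\cD$, with $k=v'(t)$,
for a.e. $t$. By \eqref{Xb}, $v$ is essentially bounded in $X$. Any $t\in[0,T]$
is thus a limit of such times $t_j$ for which $v'(t_j)$ converges weakly in
$H^0$, and $v(t_j)\to v(t)$ both weakly in $X$ and a.e. in $M$. The functions
$b(\cdot,v(t_j))/\omega$, taken to be $0$ where $\omega=0$, are bounded in
$L^{r'}(M)$ and converge a.e., hence weakly. So \eqref{dom} passes to the
limit, and $U(t)\in\cD$.

\smallskip\noindent
{\bf Step 2: general data.} The inclusion $J:H^1\to H^0$ is injective, so its
adjoint $J^*$ has dense range in $H^1$. If $u\in J^*(H^0)$ and
$v\in X\cap L^\infty(M)$, then $G(U)\in H^0$ and so $U\in\cD$. By
Lemma~\ref{dense}, $\cD$ is dense in $\cH$. By Step~1 and
Theorem~\ref{main}(iv), every weak solution is generalized.

Conversely, by (iv) a generalized solution in $[0,T]$ agrees on
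$[0,T]\cap[0,\Tm)$ with the maximal weak solution having the same datum. It is
bounded, so $T<\Tm$ by (iii).
\end{proof}

\end{document}
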